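\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,citecolor=blue,urlcolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{question}[theorem]{Question}
\newtheorem*{setup}{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Ult}{\mathrm{Ult}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
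\newcommand{\GG}{\mathbb{G}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\s}{\subseteq}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\smallfrown}}

\title{Projections of Gitik's forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gitik's forcing gives a measurable cardinal $\kappa$ a prescribed cofinality $\lambda$ without adding bounded subsets of $\kappa$. Benhamou and Poveda showed that for $\lambda=\omega_1$ it can add a Cohen subset of $\kappa$. We show, from the optimal large cardinal hypothesis, that for every uncountable regular $\lambda<\kappa$ it can project onto $\Add(\kappa,\kappa^+)$. From a $2^\kappa$-supercompact cardinal we obtain a single such forcing that projects onto $\Add(\kappa,2^\kappa)$ and onto every $\kappa$-distributive, $\lambda$-strategically closed poset of size $\kappa$. We prove in ZFC that this degree of closure cannot be lowered. Finally, if $\lambda$ is uncountable and the measure used at successor steps is normal, then the generic extension is minimal. This answers a question of Benhamou and Poveda.
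\end{abstract}
\maketitle

\section{Introduction}

A Prikry-type forcing is designed to singularize a large cardinal $\kappa$ while disturbing the universe as little as possible. To measure what else it does, one looks at the intermediate models of its generic extensions or, equivalently, at the posets onto which it projects.

Much is known when $\kappa$ receives countable cofinality. With normal measures there are few projections. Gitik, Kanovei and Koepke \cite{GKK} proved that the nontrivial intermediate models of a Prikry extension are again Prikry extensions. Koepke, R\"asch and Schlicht \cite{KRS} found a tree Prikry forcing with no proper intermediate models, and Gitik and Golshani \cite{GG} recently obtained a minimal extension generated by a cofinal $\omega$-sequence in $\aleph_\omega$. Without normality there can be many projections. Starting from a measurable cardinal, Benhamou and Gitik made tree Prikry forcing project onto $\Add(\kappa,1)$ \cite{BG1} and then onto $\Add(\kappa,\kappa^+)$ \cite{BG2}. Benhamou, Gitik and Hayut \cite{BGH} related its distributive projections to extensions of the filter of dense open sets. Gitik \cite{Git20} showed that if $\kappa$ is $\kappa$-compact, then one Prikry-type forcing absorbs all $\kappa$-distributive posets of size $\kappa$. For the strongly compact and supercompact Prikry forcings see \cite{BTW,BGol}.

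\smallskip

Uncountable cofinality behaves differently. Benhamou and Poveda \cite{BP} showed that even the non-normal Magidor and Radin forcings add no Cohen subset of $\kappa$ when they give it uncountable cofinality. They turned to Gitik's forcing $\PP(\kappa,\lambda)$ from \cite{Git86}, which is available after a preparation and adds no bounded subsets of $\kappa$. From GCH and a Mitchell increasing $\omega_1$-sequence of normal measures, they obtained a model in which a non-normal version of $\PP(\kappa,\omega_1)$ projects onto $\Add(\kappa,1)$. We know of no other result on the distributive projections of this forcing for uncountable $\lambda$.

\smallskip

We work with an axiomatic presentation of $\PP(\kappa,\lambda)$, whose instances we call \emph{Gitik forcings of height $\lambda$} (Definition~\ref{def:forcing}). Such a forcing is of Prikry type and $\kappa$-centered, it adds no bounded subsets of $\kappa$, and it adds a cofinal $\lambda$-sequence in $\kappa$. The successor steps of this sequence are governed by one measure $W$, and we say that the forcing is \emph{over $W$}. Our first result extends the theorem of Benhamou and Poveda to all uncountable cofinalities and to the largest possible number of Cohen sets.

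\begin{maintheorem}\label{main1}
Assume $\mathrm{GCH}$. Let $\lambda<\kappa$ be an uncountable regular cardinal, and suppose that $\kappa$ carries a Mitchell increasing $\lambda$-sequence of normal measures. Then in a $\kappa$-cc forcing extension with no new subsets of $\lambda$ there is a Gitik forcing of height $\lambda$ on $\kappa$ that projects onto $\Add(\kappa,\kappa^+)$.
\end{maintheorem}

A Gitik forcing is $\kappa^+$-cc and has size at most $2^\kappa$, so it cannot add more than $2^\kappa$ subsets of $\kappa$. The large cardinal hypothesis is optimal too. By Mitchell \cite{Mit}, if there is no inner model with $o(\alpha)=\alpha^{++}$, then a cardinal that is regular in the core model and is singular of uncountable cofinality $\lambda$ has Mitchell order at least $\lambda$ in the core model.

A stronger hypothesis removes GCH and gives a universal forcing.

\begin{maintheorem}\label{main2}
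Suppose that $\kappa$ is $2^\kappa$-supercompact. Then the following holds in a $\kappa$-cc forcing extension with the same value of $2^\kappa$. For every regular $\lambda<\kappa$ there is a Gitik forcing of height $\lambda$ on $\kappa$ that projects onto $\Add(\kappa,2^\kappa)$ and onto every $\kappa$-distributive, $\lambda$-strategically closed poset of size at most $\kappa$.
\end{maintheorem}

For $\lambda=\omega$ the closure requirement is vacuous, as in Gitik's theorem \cite{Git20}. One would like to drop it for uncountable $\lambda$ as well. This is impossible.

\begin{maintheorem}\label{main3}
Let $\theta<\lambda<\kappa$ be regular, and let $\PP$ be any Gitik forcing of height $\lambda$ on $\kappa$. Then there is a $\theta$-closed, $\kappa$-distributive poset $\QQ$ of size $\kappa$ such that no generic extension by $\PP$ contains a $V$-generic filter for $\QQ$.
\end{maintheorem}

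So in the model of Main Theorem~\ref{main2}, for regular $\theta,\lambda<\kappa$, some Gitik forcing of height $\lambda$ projects onto all $\theta$-closed $\kappa$-distributive posets of size $\kappa$ \emph{if and only if} $\theta\geq\lambda$. We do not settle what happens when the Gitik forcing is allowed to depend on $\QQ$; see \S\ref{sec:questions}.

Our last result concerns the opposite extreme. It is asked in \cite[\S7]{BP} whether a Prikry-type forcing can give a measurable cardinal cofinality $\omega_1$ and have no proper intermediate models. The answer is yes.

\begin{maintheorem}\label{main4}
Let $\lambda<\kappa$ be an uncountable regular cardinal. If $H$ is generic for a Gitik forcing of height $\lambda$ over a normal measure on $\kappa$, then no model of $\mathrm{ZFC}$ lies strictly between $V$ and $V[H]$. Such a forcing exists in the model of Main Theorem~\ref{main1}.
\end{maintheorem}

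In \cite{BP} the Cohen set is the union of bounded pieces read off the generic club. A generic for $\Add(\kappa,\kappa^+)$ is not a union of $\lambda$ conditions. We therefore carry a total function along the generic sequence, correct it at each successor step, and take pointwise limits.

\smallskip

In \S\ref{sec:systems} we develop Gitik forcings, and in \S\ref{sec:absorb} we give conditions on $W$ that produce projections. In \S\ref{sec:prep} we carry out the preparation and prove Main Theorems~\ref{main1} and~\ref{main2}. Main Theorems~\ref{main3} and~\ref{main4} are proved in \S\ref{sec:limits} and \S\ref{sec:minimal}, and \S\ref{sec:questions} lists open problems.

\begin{conv}
We write $p\leq q$ when $q$ is stronger than $p$. A \emph{measure} on $\kappa$ is a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. A poset is \emph{$\mu$-closed} if increasing sequences of length ${<}\mu$ have upper bounds, and \emph{$\mu$-distributive} if intersections of fewer than $\mu$ dense open sets are dense. It is \emph{$\lambda$-strategically closed} if Even has a strategy that lets her move at every even stage below $\lambda$ in the following game: two players build an increasing sequence of conditions, Even moving at the even stages, including limits, and opening with the weakest condition. A poset is of \emph{Prikry type} if it has a direct extension order ${\leq^*}\s{\leq}$ such that every condition has a direct extension deciding any given statement.

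We say that $\PP$ \emph{projects onto} $\QQ$ if there is a $\PP$-name $\dot F$ for a $V$-generic filter on $\QQ$ such that each $q\in\QQ$ is forced into $\dot F$ by some condition. Equivalently, there is a projection from $\PP$ to the Boolean completion of $\QQ$.
\end{conv}

\section{Gitik systems and their forcings}\label{sec:systems}

Fix a measure $W$ on $\kappa$. A \emph{stem} is a strictly increasing function $s\colon\gamma\to\kappa$ with $\gamma<\kappa$. We write $\ell(s)=\gamma$ and $\sup s=\sup\ran(s)$, and $\Sigma_\gamma$ denotes the set of stems of length $\gamma$. There are $\kappa$ stems. If $U$ is an ultrafilter on $\Sigma_\delta$ and $Y$ is a set of stems, then $Y\in U$ abbreviates $Y\cap\Sigma_\delta\in U$.

\begin{definition}\label{def:system}
Let $0<\rho<\kappa$. A \emph{Gitik system of height $\rho$ over $W$} is a family $\cU=\langle U(s,\delta)\mid \ell(s)\leq\delta<\rho\rangle$ with the following properties.
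\begin{enumerate}
\item[(G1)] $U(s,\delta)$ is a $\kappa$-complete ultrafilter on $\Sigma_\delta$ containing $\{t\mid s\s t\}$.
\item[(G2)] $U(s,\ell(s)+1)$, when defined, is the image of $W$ under $\nu\mapsto s\cat\nu$.
\item[(G3)] If $\ell(s)\leq\gamma\leq\delta<\rho$ and $X\s\Sigma_\delta$, then
$$X\in U(s,\delta)\iff\{t\in\Sigma_\gamma\mid X\in U(t,\delta)\}\in U(s,\gamma).$$
\item[(G4)] There is a sequence $\langle b_\alpha\s\alpha\mid\alpha<\kappa\rangle$ such that, whenever $\delta>\ell(s)$ is a limit ordinal, $U(s,\delta)$-almost every $t$ satisfies $\ran(t)\setminus\xi=b_{\sup t}\setminus\xi$ for some $\xi<\sup t$.
\end{enumerate}
\end{definition}

By (G1) and (G3), the map $t\mapsto t\rest\gamma$ sends $U(s,\delta)$ to $U(s,\gamma)$.

A system of height $\delta+1$ has a unique extension of height $\delta+2$. Indeed, (G2) defines $U(t,\delta+1)$ for $t\in\Sigma_\delta$, and (G3) with $\gamma=\delta$ defines it for shorter stems. The other new instances of (G3) follow from the old ones applied to the set $\{r\in\Sigma_\delta\mid X\in U(r,\delta+1)\}$. Also, the union of a chain of fewer than $\kappa$ systems with a common witness for (G4) is a system. So the only difficulty in building a system is to add a limit level.

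For the rest of this section $\cU$ is a Gitik system of limit height $\rho$, and all stems have length less than $\rho$.

\begin{definition}\label{def:forcing}
The \emph{Gitik forcing} $\PP(\cU)$ consists of the pairs $(s,T)$ such that:
\begin{enumerate}
\item $T$ is a set of stems extending $s$, and $s\in T$;
\item $t\rest\gamma\in T$ whenever $t\in T$ and $\ell(s)\leq\gamma\leq\ell(t)$;
\item $T\in U(t,\delta)$ whenever $t\in T$ and $\ell(t)\leq\delta<\rho$.
\end{enumerate}
Put $(s,T)\leq(s',T')$ if $T'\s T$, and $(s,T)\leq^*(s',T')$ if in addition $s=s'$. For $t\in T$ let $T_t=\{r\in T\mid t\s r\}$, so that $(s,T)\leq(t,T_t)$.
\end{definition}

\begin{remark}
In \cite[\S3]{Git86} and \cite[\S6]{BP} a stem is a finite sequence of ordinals $\alpha$, each standing for a closed set $b_\alpha$ added by the preparation, and stems describing the same closed set are identified. We record the successor points of that closed set instead. Under this translation $W$ is the measure of order $0$, the measure of order $\beta$ attached to a stem becomes $U(s,\ell(s)+\omega^\beta)$, and (G3) expresses the coherence of these measures. No proof below relies on the translation. Our systems will arise as Gitik's do, with the $b_\alpha$ added by an iteration of Prikry-type forcings below $\kappa$.
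\end{remark}

Fewer than $\kappa$ conditions with the same stem have a common direct extension, obtained by intersecting their trees. Call a set $Y$ of stems \emph{$s$-large} if $Y\in U(s,\delta)$ for all $\delta\in[\ell(s),\rho)$.

\begin{lemma}\label{lem:fusion}\hfill
\begin{enumerate}
\item If $Y$ is $s$-large, then there is a condition $(s,T)$ with $T\s Y$.
\item Suppose that $Y_s$ is $s$-large for every stem $s$. Then for every $s_0$ there is a condition $(s_0,T)$ such that $T_s\s Y_s$ for all $s\in T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $Y^*$ be the set of $t$ such that $Y$ is $t$-large. Then $s\in Y^*\s Y$. By (G3) and $\kappa$-completeness, $Y^*$ is $t$-large for every $t\in Y^*$. Let
$$T=\{t\supseteq s\mid t\rest\gamma\in Y^*\text{ for all }\gamma\in[\ell(s),\ell(t)]\}.$$
If $t\in T$ and $\ell(t)\leq\gamma\leq\delta$, then $U(t,\delta)$-almost every $r$ has $r\rest\gamma\in Y^*$. Intersecting over $\gamma$ gives $T\in U(t,\delta)$.

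(2) Let $\ell(s_0)\leq\gamma\leq\delta$. The set $\{t\in\Sigma_\delta\mid t\in Y_{t\rest\gamma}\}$ belongs to $U(r,\delta)$ for each $r\in\Sigma_\gamma$, so it belongs to $U(s_0,\delta)$ by (G3). Hence
$$\{t\supseteq s_0\mid t\in Y_{t\rest\gamma}\text{ for all }\gamma\in[\ell(s_0),\ell(t)]\}$$
is $s_0$-large. Apply (1) to this set.
\end{proof}

For a statement $\sigma$ of the forcing language, let $Y_\sigma$ be the set of stems of conditions that force $\sigma$.

\begin{lemma}\label{lem:prikry}
If $\ell(s)\leq\delta<\rho$, then $s\in Y_\sigma$ if and only if $Y_\sigma\in U(s,\delta)$. Moreover, $\PP(\cU)$ is of Prikry type.
\end{lemma}
\begin{proof}
If $(s,T)\Vdash\sigma$, then $T\s Y_\sigma$, so $Y_\sigma\in U(s,\delta)$. Conversely, suppose that $Y_\sigma\in U(s,\delta)$. For $t\in Y_\sigma\cap\Sigma_\delta$ choose $(t,T^t)$ forcing $\sigma$. By Lemma~\ref{lem:fusion} there is a condition $(s,T)$ such that every $t\in T\cap\Sigma_\delta$ lies in $Y_\sigma$ and satisfies $T_t\s T^t$. Each extension of $(s,T)$ has a further extension whose stem has length at least $\delta$, and this extends some $(t,T^t)$. So $(s,T)\Vdash\sigma$.

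Now suppose that $s\notin Y_\sigma\cup Y_{\neg\sigma}$. By the first part, the complement of $Y_\sigma\cup Y_{\neg\sigma}$ is $s$-large. Lemma~\ref{lem:fusion}(1) then gives a condition none of whose extensions decides $\sigma$, which is absurd. So some condition with stem $s$ decides $\sigma$, and we may intersect its tree with that of any given condition with stem $s$.
\end{proof}

Thus $\PP(\cU)$ is a $\kappa$-centered Prikry-type forcing whose direct extension order is $\kappa$-closed. It adds no bounded subsets of $\kappa$ and preserves all cardinals. If $H$ is generic, then the union $c$ of the stems in $H$ is an increasing cofinal map from $\rho$ to $\kappa$, so $\kappa$ acquires cofinality $\cf(\rho)$. Moreover,
\begin{equation}\label{eq:filter}
(s,T)\in H\iff c\rest\delta\in T\text{ for all }\delta\in[\ell(s),\rho).
\end{equation}
For the implication from right to left, note that $(s,T)$ is then compatible with each $(t,T')\in H$ with $\ell(t)\geq\ell(s)$, as witnessed by $(t,T_t\cap T')$. In particular $V[H]=V[c]$. Lemma~\ref{lem:fusion}(2) and a density argument give the following.

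\begin{lemma}\label{lem:mathias}
Suppose that $\langle Y_s\rangle_s\in V$ and each $Y_s$ is $s$-large. Then for all sufficiently large $\gamma<\rho$ and all $\delta\in[\gamma,\rho)$ we have $c\rest\delta\in Y_{c\rest\gamma}$.\qed
\end{lemma}

For limit $\delta<\rho$ put $\alpha_\delta=\sup(c\rest\delta)$. By (G4) and Lemma~\ref{lem:mathias}, for all sufficiently large limit $\delta<\rho$ there is $\gamma<\delta$ with
\begin{equation}\label{eq:tail}
\ran(c\rest\delta)\setminus c(\gamma)=b_{\alpha_\delta}\setminus c(\gamma).
\end{equation}

The next lemma adds a limit level. By a \emph{$V$-ultrafilter} on $Z\in V$ we mean an ultrafilter on $\cP(Z)^V$ that is closed under intersections of sequences of length ${<}\kappa$ lying in $V$.

\begin{lemma}\label{lem:extend}
Let $\langle b_\alpha\mid\alpha<\kappa\rangle$ witness \textup{(G4)} for $\cU$. Suppose that $\PP(\cU)$ forces that there is a $V$-ultrafilter on $\Sigma_\rho^V$ containing $\{t\mid \ran(t)=b_{\sup t}\}$ and containing $\{t\mid t\rest\gamma=c\rest\gamma\}$ for every $\gamma<\rho$. Then $\cU$ extends to a Gitik system of height $\rho+1$ with the same witness for \textup{(G4)}.
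\end{lemma}
\begin{proof}
Let $\dot D$ name such an ultrafilter. For $\ell(s)<\rho$, put $X\in U(s,\rho)$ if some condition with stem $s$ forces $X\in\dot D$. For $\ell(s)=\rho$, let $U(s,\rho)$ be principal. The Prikry property and the closure of $\leq^*$ show that $U(s,\rho)$ is a $\kappa$-complete ultrafilter. The hypotheses on $\dot D$ give the rest of (G1), and (G4). There is no new instance of (G2). The new instances of (G3) with $\gamma<\rho$ are Lemma~\ref{lem:prikry} for the statement ``$X\in\dot D$'', and those with $\gamma=\rho$ are trivial.
\end{proof}

\section{Projecting onto distributive forcings}\label{sec:absorb}

In this section $\cU$ is a Gitik system over $W$ of regular height $\lambda$, and stems have length less than $\lambda$. All our projections come from one lemma.

\begin{lemma}\label{lem:absorb}
Let $\QQ$ be a poset. Suppose that a set $F_s\s\QQ$ is assigned to each stem $s$ so that:
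\begin{enumerate}[\upshape(a)]
\item any two members of $F_s$ are compatible;
\item if $s\neq\varnothing$ and $q\in F_s$, then $q\in F_{s\cat\nu}$ for $W$-almost all $\nu$;
\item if $\ell(s)$ is a limit and $q\in F_{s\rest\gamma}$ for all large $\gamma<\ell(s)$, then $q\in F_s$;
\item if $s\neq\varnothing$ and $D\s\QQ$ is dense open, then $F_{s\cat\nu}\cap D\neq\varnothing$ for $W$-almost all $\nu$;
\item every $q\in\QQ$ belongs to $F_s$ for some $s\neq\varnothing$.
\end{enumerate}
Then $\PP(\cU)$ projects onto $\QQ$.
\end{lemma}
\begin{proof}
In $V[c]$, let $F$ be the set of $q$ that belong to $F_{c\rest\gamma}$ for all sufficiently large $\gamma<\lambda$.

\begin{claim}\label{cl:persist}
If $s\neq\varnothing$ and $q\in F_s$, then some condition with stem $s$ forces $q\in\dot F$.
\end{claim}
\begin{proof}[Proof of claim]
We show by induction on $\delta\geq\ell(s)$ that $\{t\mid q\in F_t\}\in U(s,\delta)$. The successor step follows from (b), (G2) and (G3). If $\delta>\ell(s)$ is a limit, then by $\kappa$-completeness $U(s,\delta)$-almost every $t$ has $q\in F_{t\rest\gamma}$ for all $\gamma\in[\ell(s),\delta)$, and (c) gives $q\in F_t$. Now apply Lemma~\ref{lem:fusion}(1) and \eqref{eq:filter}.
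\end{proof}

Let $D\s\QQ$ be dense open, and let $(s,T)$ be a condition with $s\neq\varnothing$. By (d) there are $\nu$ and $q$ with $s\cat\nu\in T$ and $q\in F_{s\cat\nu}\cap D$. By the claim, a direct extension of $(s\cat\nu,T_{s\cat\nu})$ forces $q\in\dot F$. So $F$ meets every dense open set of $V$. By (a), its members are pairwise compatible. Given $p,q\in F$, the set $F$ contains a condition that either extends both or is incompatible with one of them, and the second case cannot occur. Hence $F$ generates a $V$-generic filter. By (e) and the claim, each $q\in\QQ$ is forced into this filter by some condition.
\end{proof}

\subsection{Many Cohen sets}
For inaccessible $\alpha$, let $\CC_\alpha$ be the poset of partial functions from $\cP(\alpha)$ to $2$ of size ${<}\alpha$, ordered by inclusion. It is $\alpha$-closed, $\alpha^+$-cc, and isomorphic to $\Add(\alpha,2^\alpha)$.

Let $\langle e_\nu\mid\nu<\kappa\rangle$ list the functions on $\cP(\kappa)$ of the form $X\mapsto g(X\cap\alpha)$, where $\alpha<\kappa$ and $g\colon\cP(\alpha)\to2$. This is Hausdorff's dense family. Every $q\in\CC_\kappa$ is contained in some $e_\nu$, because the members of $\dom(q)$ have distinct intersections with some $\alpha<\kappa$.

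\begin{definition}
A measure $W$ on $\kappa$ is \emph{Cohen} if there are functions $a_\nu\colon\cP(\kappa)\to2$, for $\nu<\kappa$, such that for every maximal antichain $A\s\CC_\kappa$, the function $a_\nu$ extends a member of $A$ for $W$-almost all $\nu$.
\end{definition}

This is analogous to the failure of nowhere density for ultrafilters on $\omega$, which B\l aszczyk and Shelah \cite{BS} connected with adding Cohen reals.

\begin{theorem}\label{thm:cohen}
If $W$ is Cohen, then $\PP(\cU)$ projects onto $\Add(\kappa,2^\kappa)$.
\end{theorem}
\begin{proof}
Let $a(X)$ be the value that $a_\nu(X)$ takes for $W$-almost all $\nu$. Adding functions pointwise modulo $2$, define $h_s\colon\cP(\kappa)\to2$ by recursion:
$$h_\varnothing=0,\qquad h_{\langle\nu\rangle}=e_\nu,\qquad h_{s\cat\nu}=h_s+a+a_\nu\quad(s\neq\varnothing).$$
If $\ell(s)$ is a limit, let $h_s(X)$ be the eventual value of $\langle h_{s\rest\gamma}(X)\mid\gamma<\ell(s)\rangle$ if there is one, and $0$ otherwise. Put $F_s=\{q\in\CC_\kappa\mid q\s h_s\}$.

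Clauses (a), (c) and (e) of Lemma~\ref{lem:absorb} are immediate. If $q\in F_s$, then by $\kappa$-completeness $a_\nu$ agrees with $a$ on $\dom(q)$ for $W$-almost all $\nu$. This gives (b). For (d), choose a maximal antichain $A\s D$. Translation by $h_s+a$ is an automorphism of $\CC_\kappa$, so it sends $A$ to a maximal antichain $A'$. For $W$-almost all $\nu$ the function $a_\nu$ extends a member of $A'$, and then $h_{s\cat\nu}$ extends a member of $A$.
\end{proof}

\subsection{Strategically closed posets}
For a filter $\mathcal F$ on a set $Z$, write $\mathcal F\leq_K W$ if there is $f\colon\kappa\to Z$ with $f^{-1}[X]\in W$ for all $X\in\mathcal F$. For $q\in\QQ$, let $\mathcal D_q(\QQ)$ be the filter generated by the sets $\{r\in D\mid r\geq q\}$, where $D$ is dense open. It is $\kappa$-complete if $\QQ$ is $\kappa$-distributive. For $\lambda=\omega$ the next theorem is essentially \cite[Claim 12]{BGH}.

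\begin{theorem}\label{thm:strategic}
Suppose that $\QQ$ is $\lambda$-strategically closed, $|\QQ|\leq\kappa$, and $\mathcal D_q(\QQ)\leq_K W$ for all $q\in\QQ$. Then $\PP(\cU)$ projects onto $\QQ$.
\end{theorem}
\begin{proof}
Let $f_q$ witness $\mathcal D_q(\QQ)\leq_KW$. We may assume that $f_q(\nu)\geq q$ for all $\nu$. Fix a surjection $e\colon\kappa\to\QQ$ and a winning strategy for Even. Each stem $s$ determines a run $\langle q_i\mid i\leq2\cdot\ell(s)\rangle$ in which Even follows her strategy and Odd plays
$$q_1=e(s(0)),\qquad q_{2\gamma+1}=f_{q_{2\gamma}}(s(\gamma))\quad(0<\gamma<\ell(s)).$$
Let $q^s$ be the last move of this run, and put $F_s=\{q\mid q\leq q^s\}$. If $s\s t$, then $F_s\s F_t$, so (a)--(c) of Lemma~\ref{lem:absorb} hold. Clause (d) holds because $f_{q^s}(\nu)\in D$ for $W$-almost all $\nu$, and (e) holds because $e(\nu)\in F_{\langle\nu\rangle}$.
\end{proof}

\section{The preparation}\label{sec:prep}

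Let $\kappa$ be measurable and fix $\lambda_0<\kappa$. Call $\alpha$ a \emph{stage} if it is a Mahlo cardinal of $V$ above $\lambda_0$. We use Gitik's Easton support iteration of Prikry-type forcings. In this iteration $q$ extends $p$ if its support includes that of $p$ and it extends $p$ on each coordinate of the support of $p$, directly on all but finitely many of them. The extension is direct if there are no exceptional coordinates. In place of a coherent sequence of measures we use a lottery, in the sense of Hamkins \cite{Ham}.

\begin{definition}
Let $\langle\GG_\alpha,\dot\QQ_\beta\mid\alpha\leq\kappa,\ \beta<\kappa\rangle$ be the iteration that is trivial except at stages. At a stage $\alpha$, the poset $\QQ_\alpha$ is the disjoint union of the following \emph{summands}, computed in $V^{\GG_\alpha}$:
\begin{enumerate}
\item the trivial forcing;
\item $\CC_\alpha$, with ${\leq^*}={\leq}$;
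\item $\PP(\mathcal V)$, for each Gitik system $\mathcal V$ on $\alpha$ of limit height.
\end{enumerate}
We add a weakest condition, of which every condition counts as a direct extension.
\end{definition}

Each summand is $\alpha^+$-cc. The poset $\QQ_\alpha$ is of Prikry type, its direct extension order is $\alpha$-closed, and its size is less than the next stage. So the standard theory applies.

\begin{fact}[Gitik {\cite[\S1]{Git86}, \cite[\S6.3]{Git10}}]\label{fact:iteration}\hfill
\begin{enumerate}
\item If $\alpha\leq\kappa$ is Mahlo, then $\GG_\alpha$ is an $\alpha$-cc subset of $V_\alpha$, and $\alpha$ remains inaccessible after forcing with it.
\item If $\alpha<\kappa$, then $\GG_\kappa$ factors as $\GG_{\alpha+1}*\dot\RR$, where $\dot\RR$ is forced to be of Prikry type and to have a $\mu$-closed direct extension order, for $\mu$ the least stage above $\alpha$.
\end{enumerate}
\end{fact}

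In particular, $\GG_\kappa$ adds no subsets of $\lambda_0$ and does not change $2^\kappa$. We shall also use the standard fact that if an inner model $M$ is closed under $\mu$-sequences and $\PP\in M$ is $\mu^+$-cc in $V$, then $M^{\PP}$ is closed under $\mu$-sequences in $V^{\PP}$.

Let $G\s\GG_\kappa$ be generic. If $G$ picks a summand $\PP(\mathcal V)$ at $\alpha$, let $b_\alpha$ be the range of the generic sequence added there. Otherwise let $b_\alpha=\varnothing$. A Gitik system on $\kappa$ in $V[G]$ is \emph{standard} if this sequence witnesses (G4).

\subsection{Lifting embeddings}

\begin{setup}
Let $j\colon V\to M$ be a definable elementary embedding with critical point $\kappa$, where $M$ is closed under sequences of length ${<}2^\kappa$. In $M$ we have $j(\GG_\kappa)=\GG_\kappa*\dot\QQ_\kappa*\dot\RR$. Let $H$ be $V[G]$-generic for a summand of $\QQ_\kappa\in M[G]$, and put $\RR=\dot\RR_{G*H}$. Since $j$ is the identity on $G$, every generic $K\s\RR$ lifts $j$ to $j\colon V[G]\to M[G][H][K]$. So for $X\in V[G]$ we may treat $j(X)$ as an $\RR$-name over $M[G][H]$.
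\end{setup}

The following is Gitik's master sequence argument \cite{Git86}.

\begin{lemma}\label{lem:lift}
Let $Z\in V[G]$ have size $\kappa$, and suppose that $r\Vdash_\RR\dot x\in j(Z)$. Then in $V[G][H]$ there is a $V[G]$-ultrafilter on $Z$ that contains every $X\in\cP(Z)^{V[G]}$ with $r\Vdash_\RR\dot x\in j(X)$.
\end{lemma}
\begin{proof}
Let $\tau=(2^\kappa)^V$, and let $\langle X_\xi\mid\xi<\tau\rangle$ list $\cP(Z)^{V[G]}$. The summand is $\kappa^+$-cc in $V[G]$. Hence $M[G][H]$ is closed under sequences of length ${<}\tau$ in $V[G][H]$, and $\cf(\tau)>\kappa$ there. The least stage of $M$ above $\kappa$ exceeds $\tau$. By Fact~\ref{fact:iteration}(2) we can therefore build, in $V[G][H]$, a $\leq^*$-increasing sequence $\langle r_\xi\mid\xi<\tau\rangle$ in $\RR$ such that $r_0=r$ and $r_{\xi+1}$ decides ``$\dot x\in j(X_\xi)$''.

Let $D$ be the set of $X$ such that some $r_\xi$ forces $\dot x\in j(X)$. This is an ultrafilter on $\cP(Z)^{V[G]}$. Suppose that $\langle Y_i\mid i<\mu\rangle\in V[G]$ is a sequence of members of $D$, with $\mu<\kappa$. Since $\cf(\tau)>\kappa$, a single $r_\xi$ forces $\dot x\in j(Y_i)$ for all $i$. It then forces $\dot x\in j(\bigcap_iY_i)$, because $j(\mu)=\mu$.
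\end{proof}

If the summand is trivial, the lemma produces a $\kappa$-complete ultrafilter in $V[G]$. We apply the lemma three times.

\begin{proposition}\label{prop:limit}
Let $j\colon V\to M$ be as in the Setup. Every standard Gitik system $\cU\in M[G]$ on $\kappa$ of limit height $\delta$ extends in $V[G]$ to a standard system of height $\delta+1$.
\end{proposition}
\begin{proof}
The models $M[G]$ and $V[G]$ have the same subsets of $V[G]_\kappa$. So they compute the same poset $\PP(\cU)$, and it is a summand of $\QQ_\kappa$. Let $H$ be any $V[G]$-generic filter for it, with generic sequence $c$. The weakest condition of $\RR$ forces that $c\in j(\Sigma_\delta)$, that $\sup c=\kappa$, and that $j(b)_\kappa=\ran(c)$. So it forces $c\in j(\{t\mid\ran(t)=b_{\sup t}\})$. For $\gamma<\delta$, the stem $c\rest\gamma$ lies in $V[G]_\kappa$ and is fixed by $j$. So $c\in j(\{t\mid t\rest\gamma=c\rest\gamma\})$ is forced as well. Lemma~\ref{lem:lift} now verifies the hypothesis of Lemma~\ref{lem:extend} in $V[G]$.
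\end{proof}

The idea of using a Cohen generic at the critical point of a second ultrapower comes from \cite{BG1,BG2}.

\begin{proposition}\label{prop:cohen}
If $2^\kappa=\kappa^+$, then $V[G]$ contains a Cohen measure on $\kappa$.
\end{proposition}
\begin{proof}
Suppose that $G$ picks $\CC_\alpha$ at $\alpha$, and let $g_\alpha\colon\cP(\alpha)^{V[G_\alpha]}\to2$ be the generic function. For $X\in\cP(\kappa)^{V[G]}$ put $a_\alpha(X)=g_\alpha(X\cap\alpha)$ if the right side is defined, and $a_\alpha(X)=0$ if not. For all other $\alpha$ let $a_\alpha=0$. For a maximal antichain $A\s\CC_\kappa$ in $V[G]$, let $X_A$ be the set of $\alpha$ such that $a_\alpha$ extends a member of $A$.

Let $j_1\colon V\to M_1$ be the ultrapower by a normal measure $U$, and put $\kappa_1=j_1(\kappa)$. Let $k\colon M_1\to M$ be the ultrapower by $j_1(U)$. The embedding $j=k\circ j_1$ fits the Setup, since $M$ is closed under $\kappa$-sequences. Take the trivial summand at $\kappa$, and let $r\in\RR$ be the condition that only picks the summand $\CC_{\kappa_1}$ at $\kappa_1$.

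\begin{claim}
$r\Vdash_\RR\kappa_1\in j(X_A)$ for every $A$.
\end{claim}
\begin{proof}[Proof of claim]
Let $K\ni r$ be generic. Let $G_1$ be the part of $G*H*K$ below $\kappa_1$, and let $g$ be the generic function added at $\kappa_1$. The models $M_1$ and $M$ have the same $V_{\kappa_1+1}$. So $G_1$ is $M_1$-generic for $j_1(\GG_\kappa)$, and $M_1[G_1]$ and $M[G_1]$ have the same $H(\kappa_1^+)$. The embeddings lift to
$$j_1\colon V[G]\to M_1[G_1]\quad\text{and}\quad k\colon M_1[G_1]\to M[G][H][K],$$
and $j=k\circ j_1$ still holds. The set $j_1(A)$ has size at most $\kappa_1$, so it is a maximal antichain of $\CC_{\kappa_1}$ in $M[G_1]$. Hence $g$ extends some $q\in j_1(A)$. As $|q|<\kappa_1$, the condition $k(q)\in j(A)$ consists of the pairs $(k(X),q(X))$ for $X\in\dom(q)$. For such $X$ we have
$$j(a)_{\kappa_1}(k(X))=g(k(X)\cap\kappa_1)=g(X)=q(X).$$
Thus $j(a)_{\kappa_1}$ extends $k(q)$.
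\end{proof}

By Lemma~\ref{lem:lift} with $\dot x=\check\kappa_1$, some $\kappa$-complete ultrafilter in $V[G]$ contains every $X_A$ and every final segment of $\kappa$. It is a Cohen measure.
\end{proof}

\begin{proposition}\label{prop:compact}
If $\kappa$ is $2^\kappa$-supercompact in $V$, then in $V[G]$ every $\kappa$-complete filter $\mathcal F$ on $\kappa$ extends to a $\kappa$-complete ultrafilter.
\end{proposition}
\begin{proof}
Take $j\colon V\to M$ with $M$ closed under $2^\kappa$-sequences and $j(\kappa)>2^\kappa$, and take the trivial summand at $\kappa$. The restriction of $j$ to the nice $\GG_\kappa$-names for subsets of $\kappa$ belongs to $M$, and $\mathcal F\in M[G]$. So it is forced that $j[\mathcal F]$ belongs to $M[G][H][K]$ and has size less than $j(\kappa)$ there. Since $j(\mathcal F)$ is $j(\kappa)$-complete, there is a name $\dot x$ for an element of $\bigcap j[\mathcal F]$. Apply Lemma~\ref{lem:lift}.
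\end{proof}

\subsection{Proofs of Main Theorems~\ref{main1} and~\ref{main2}}

\begin{theorem}\label{thm:existence}
Under the hypotheses of Main Theorem~\ref{main1}, force with $\GG_\kappa$ for $\lambda_0=\lambda$. Then $V[G]$ contains a Gitik system of height $\lambda$ over a Cohen measure, and one over a normal measure.
\end{theorem}
\begin{proof}
Let $\langle U_\xi\mid\xi<\lambda\rangle$ be Mitchell increasing, with ultrapowers $j_\xi\colon V\to M_\xi$. Each $M_\xi$ satisfies GCH and computes the same iteration $\GG_\kappa$, and $M_\xi[G]$ is closed under $\kappa$-sequences in $V[G]$. Hence being a measure, a Cohen measure or a standard Gitik system on $\kappa$ is absolute between $M_\xi[G]$ and $V[G]$.

Let $R_\xi$ be the set of members of $M_\xi[G]$ of rank less than $\kappa+\omega$. Suppose that $\xi<\eta$ and $N=\Ult(M_\eta,U_\xi)$. Since $M_\eta$ contains all functions from $\kappa$ to $V_\kappa$, the models $N$ and $M_\xi$ agree below rank $j_\xi(\kappa)$. Members of $R_\xi$ have names of rank less than $j_\xi(\kappa)$, so
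\begin{equation}\label{eq:agree}
R_\xi\s N[G]\s M_\eta[G].
\end{equation}
In particular, the sets $R_\xi$ increase with $\xi$.

The cardinal $\kappa$ is measurable in $M_1$. Proposition~\ref{prop:cohen}, applied in $M_1$, gives a Cohen measure in $R_1$. Its projection to a normal measure lies in $R_1$ too. Let $W$ be either of the two.

We build an increasing chain of standard systems $\cU_\delta\in R_\delta$ of height $\delta$ over $W$, for $0<\delta<\lambda$. The system $\cU_1$ is trivial. If $\delta$ is a successor, then $\cU_{\delta+1}$ is the unique extension of $\cU_\delta$, which is computed in $M_\delta[G]$ from $\cU_\delta$ and $W$. If $\delta$ is a limit, let $\cU_\delta$ be the union of the earlier systems. It belongs to $R_\delta$ by the closure of $M_\delta[G]$. By \eqref{eq:agree}, it belongs to $N[G]$ for $N=\Ult(M_{\delta+1},U_\delta)$. So Proposition~\ref{prop:limit}, applied in $M_{\delta+1}$ to the ultrapower by $U_\delta$, yields $\cU_{\delta+1}\in R_{\delta+1}$. The union of the chain has height $\lambda$.
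\end{proof}

Since $2^\kappa=\kappa^+$ in $V[G]$, Main Theorem~\ref{main1} follows from Theorems~\ref{thm:existence} and~\ref{thm:cohen}.

\begin{proof}[Proof of Main Theorem~\ref{main2}]
Force with $\GG_\kappa$ for $\lambda_0=\omega$, and work in $V[G]$. Consider the following filters, each regarded as a filter on $\kappa$:
\begin{enumerate}
\item the filter of cobounded sets;
\item the filter generated by the sets $\{\nu\mid e_\nu\text{ extends a member of }A\}$, for $A$ a maximal antichain of $\CC_\kappa$;
\item the filters $\mathcal D_q(\QQ)$, where $\QQ$ is a $\kappa$-distributive poset on a subset of $\kappa$ and $q\in\QQ$.
\end{enumerate}
All are proper and $\kappa$-complete. For (2), this holds because $\CC_\kappa$ is $\kappa$-closed and each condition is contained in some $e_\nu$. List these filters as $\langle\mathcal F_X\mid X\s\kappa\rangle$.

We amalgamate them by the classical independent family argument (see \cite{CN}). Let $Z$ be the set of pairs $(\alpha,g)$ with $\alpha<\kappa$ and $g\colon\cP(\alpha)\to\kappa$. Then $|Z|=\kappa$. Put $f_X(\alpha,g)=g(X\cap\alpha)$. Any fewer than $\kappa$ of the functions $f_X$ take arbitrarily prescribed values at some point of $Z$. Hence the sets $f_X^{-1}[B]$, for $X\s\kappa$ and $B\in\mathcal F_X$, generate a proper $\kappa$-complete filter. Identify $Z$ with $\kappa$, and use Proposition~\ref{prop:compact} to extend this filter to a $\kappa$-complete ultrafilter $W$. Then $\mathcal F_X\leq_KW$ for all $X$. By (1) and (2), $W$ is a Cohen measure.

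Let $j\colon V\to M$ witness that $\kappa$ is $2^\kappa$-supercompact. Since $M[G]$ is closed under $2^\kappa$-sequences, it contains every Gitik system on $\kappa$. So Proposition~\ref{prop:limit} takes us past every limit level, and there are standard systems over $W$ of every height $\lambda<\kappa$. Theorems~\ref{thm:cohen} and~\ref{thm:strategic} complete the proof.
\end{proof}

\section{The closure requirement is sharp}\label{sec:limits}

A set $F\s\kappa$ is \emph{fat} if, for every club $C\s\kappa$, the set $F\cap C$ contains closed sets of every successor order type below $\kappa$. Let $\QQ_F$ be the poset of closed bounded subsets of $F$, ordered by end-extension. Abraham and Shelah \cite[Theorem 1]{AS} proved that if $\kappa$ is inaccessible and $F$ is fat, then $\QQ_F$ is $\kappa$-distributive and adds a club subset of $F$. If $F$ contains every ordinal of cofinality less than $\theta$, then $\QQ_F$ is also $\theta$-closed.

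The next lemma adapts the club guessing argument of Gitik and Shelah \cite{GS}. Krueger \cite{Kru} used that argument to obtain fat complements from saturation of the nonstationary ideal. We write $\acc(E)$ for the set of limit points of $E$ below $\kappa$.

\begin{lemma}\label{lem:fat}
Let $\kappa$ be inaccessible, let $\lambda<\kappa$ be uncountable, and let $\eta_\alpha\s\alpha$ have size at most $\lambda$ for each $\alpha<\kappa$. For a club $E\s\kappa$, let $S(E)$ be the set of limit ordinals $\alpha<\kappa$ such that the regular cardinals in $\eta_\alpha\cap E$ are unbounded in $\alpha$. Then there is a club $E^*$ such that $\kappa\setminus S(E^*)$ is fat.
\end{lemma}
\begin{proof}
We first treat one cofinality at a time.

\begin{claim}
For every regular $\mu\in[\lambda,\kappa)$ there is a club $E_\mu$ such that $S(E_\mu)\cap\beta$ is nonstationary in $\beta$ for stationarily many $\beta$ of cofinality $\mu$.
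\end{claim}
\begin{proof}[Proof of claim]
Suppose not. We define decreasing clubs $E^i$ for $i\leq\mu^+$. Let $E^0=\kappa\setminus(\mu^++1)$, and take intersections at limits. Choose $E^{i+1}\s\acc(E^i)$ so that $S(E^i)\cap\beta$ is stationary in $\beta$ for every $\beta\in E^{i+1}$ of cofinality $\mu$.

Let $E=E^{\mu^+}$, and let $\beta$ be the least member of $E$ of cofinality $\mu$. Fix a club $e\s\beta$ of order type $\mu$. The set $Z=\bigcup_{\alpha\in e}\eta_\alpha\s\beta$ has size at most $\mu$. For each $i<\mu^+$ the club $e$ meets $S(E^i)$, so $Z\cap E^i$ contains a regular cardinal. One regular $\gamma\in Z$ works for unboundedly many $i$, and so $\gamma\in E$. Then $\gamma>\mu^+$, and each $E^i\cap\gamma$ with $i<\mu^+$ is a club in $\gamma$. Hence $E\cap\gamma$ is a club in $\gamma$, and it has a member of cofinality $\mu$. This contradicts the choice of $\beta$.
\end{proof}

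Let $E^*$ be the diagonal intersection of the clubs $E_\mu$, so that $S(E^*)\setminus(\mu+1)\s S(E_\mu)$. Given a club $C$ and a regular $\mu\in[\lambda,\kappa)$, the claim provides $\beta\in\acc(C)$ above $\mu$, of cofinality $\mu$, such that $S(E^*)\cap\beta$ is nonstationary in $\beta$. So $C\setminus S(E^*)$ contains a club of $\beta$, and hence closed sets of every successor order type below $\mu$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main3}]
Let $\PP=\PP(\cU)$, where $\cU$ is a system over $W$, and let $\langle b_\alpha\mid\alpha<\kappa\rangle$ witness (G4). We may assume that $|b_\alpha|<\lambda$ for all $\alpha$. Indeed, we can replace $b_\alpha$ by $b_\alpha\setminus\xi$ if this has size less than $\lambda$ for some $\xi<\alpha$, and by $\varnothing$ otherwise. Let $\pi\colon\kappa\to\kappa$ represent $\kappa$ in $\Ult(V,W)$, with $\pi(\nu)\leq\nu$ for all $\nu$. Apply Lemma~\ref{lem:fat} to the sets $\eta_\alpha=\pi[b_\alpha]$, and put
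$$S=\{\alpha\in S(E^*)\mid\cf(\alpha)=\theta\}.$$
The poset $\QQ=\QQ_{\kappa\setminus S}$ is $\theta$-closed and $\kappa$-distributive, and has size $\kappa$. It adds a club disjoint from $S$. So it suffices to show that $S$ meets every club of $\kappa$ in $V[c]$.

For each stem $s$ and $W$-almost all $\nu$, the ordinal $\pi(\nu)$ is a regular cardinal in $E^*$ above $\sup s$. By Lemma~\ref{lem:mathias}, for all sufficiently large $\gamma<\lambda$ the ordinal $\pi(c(\gamma))$ is a regular cardinal in $E^*$, and
$$\sup(c\rest\gamma)<\pi(c(\gamma))\leq c(\gamma).$$
Together with \eqref{eq:tail}, this shows that $\alpha_\delta\in S(E^*)$ for all sufficiently large limit $\delta<\lambda$. If $\cf(\delta)=\theta$, then $\cf^V(\alpha_\delta)=\theta$, because $c\rest\delta\in V$. Finally, if $C\in V[c]$ is a club in $\kappa$, then $\{\delta\mid\alpha_\delta\in C\}$ is a club in $\lambda$. This club has arbitrarily large members of cofinality $\theta$, so $C\cap S\neq\varnothing$.
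\end{proof}

\begin{remark}
In the model of Main Theorem~\ref{main2}, no other kind of forcing does better. Let $Z$ be the set of $\alpha<\kappa$ such that $G$ picks the trivial summand at the least stage above $\alpha$. Both $Z$ and $\kappa\setminus Z$ are fat. To see this, recall that every club of $V[G]$ contains a club $C\in V$. Given $p\in\GG_\kappa$ and $\mu<\kappa$, take a closed $x\s C$ of order type $\mu+1$ lying above $\mu$ and above the support of $p$. The stages immediately following the points of $x$ form an Easton set, so an extension of $p$ makes either prescribed choice at all of them.

Now add the ordinals of cofinality different from $\theta$ to each of $Z$ and $\kappa\setminus Z$, and call the resulting sets $F_0$ and $F_1$. The posets $\QQ_{F_0}$ and $\QQ_{F_1}$ are $\theta$-closed and $\kappa$-distributive. No outer model with the same $V_\kappa$ and with $\cf(\kappa)>\theta$ contains generics for both, since the two clubs would share a point of cofinality $\theta$.
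\end{remark}

\begin{remark}
The bound on the size in Main Theorem~\ref{main2} is needed even for a single $\kappa$-closed poset. The standard forcing for a slim $\kappa$-Kurepa tree is $\kappa$-closed and $\kappa^+$-cc, and has size $\kappa^+$ (see \cite[\S6]{Cum}). It adds a tree of height $\kappa$ with $\kappa^+$ branches whose level $\alpha$ has size at most $|\alpha|$ for infinite $\alpha$. By a theorem of Erd\H os, Hajnal and Milner \cite{EHM}, such a tree has at most $\kappa$ branches if $\kappa$ is a singular strong limit cardinal of uncountable cofinality. So a forcing that absorbs this poset, adds no bounded subsets of $\kappa$ and singularizes $\kappa$ to uncountable cofinality must collapse $\kappa^+$.
\end{remark}

\section{A minimal extension}\label{sec:minimal}

In this section $\cU$ is a Gitik system over $W$ of uncountable regular height $\lambda$, and $H\s\PP(\cU)$ is generic with generic sequence $c$. Stems have length less than $\lambda$, and $N$ is a transitive model of ZFC with $V\s N\s V[c]$. The first lemma holds for every $W$. It is where uncountable cofinality is used.

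\begin{lemma}\label{lem:singular}
If $\kappa$ is singular in $N$, then $N=V[c]$.
\end{lemma}
\begin{proof}
Let $C\in N$ be a club in $\kappa$ of order type $\mu<\kappa$. In $V[c]$, the set $\{\delta\mid\alpha_\delta\in C\}$ is a club in $\lambda$. By \eqref{eq:tail} and Fodor's lemma, there are an unbounded subset $L$ of this club and a single $\gamma$ such that \eqref{eq:tail} holds with this $\gamma$ for all $\delta\in L$. The positions of the ordinals $\alpha_\delta$, for $\delta\in L$, in the enumeration of $C$ form a subset of $\mu$, and this subset lies in $V$. So $\{\alpha_\delta\mid\delta\in L\}\in N$, and therefore
$$\ran(c)\setminus c(\gamma)=\bigcup_{\delta\in L}b_{\alpha_\delta}\setminus c(\gamma)$$
belongs to $N$. Since $c\rest\gamma\in V$, we get $c\in N$.
\end{proof}

As in the analysis of Prikry extensions in \cite{GKK}, we compare a new set with its approximations by direct extensions. Given a name $\dot A$ for a set of ordinals and a stem $s$, put
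$$A_s=\{\xi\mid\text{some condition with stem $s$ forces }\xi\in\dot A\}.$$
The family $\langle A_s\rangle_s$ belongs to $V$. For distinct sets of ordinals $X$ and $Y$, let $\Delta(X,Y)$ be the least element of their symmetric difference.

\begin{lemma}\label{lem:newsubset}
If $N\neq V$, then $N$ contains a subset of $\kappa$ that is not in $V$.
\end{lemma}
\begin{proof}
Let $A=\dot A_H\in N\setminus V$ be a set of ordinals. There are $\kappa$ stems, so by the $\kappa^+$-cc some $Y\in V$ of size $\kappa$ contains $\Delta(A,A_s)$ for every $s$. Suppose that $A\cap Y=B\in V$. Then some $(s,T)\in H$ forces $\dot A\cap Y=\check B$. As conditions with the same stem are compatible, $A_s\cap Y=B=A\cap Y$. This contradicts $\Delta(A,A_s)\in Y$. So $A\cap Y\notin V$, and we can copy it to $\kappa$ by a bijection in $V$.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main4}]
The existence assertion is part of Theorem~\ref{thm:existence}. Suppose now that $W$ is normal and $N\neq V$. By Lemma~\ref{lem:newsubset}, fix a name $\dot A$ for a subset of $\kappa$ such that $A=\dot A_H\in N\setminus V$. By Lemma~\ref{lem:singular}, it suffices to show that $\kappa$ is singular in $N$.

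Let $E\in V$ be the club of limit ordinals $\nu<\kappa$ such that $\Delta(A_s,A_t)<\nu$ whenever $\sup s,\sup t<\nu$ and $A_s\neq A_t$.

\begin{claim}\label{cl:approx}
There is $\gamma_0<\lambda$ such that for all $\gamma\in[\gamma_0,\lambda)$ we have $c(\gamma)\in E$ and $A\cap c(\gamma)=A_{c\rest\gamma}\cap c(\gamma)$.
\end{claim}
\begin{proof}[Proof of claim]
For each stem $s$ and each $\xi<\kappa$, choose a condition $(s,T^{s,\xi})$ deciding ``$\xi\in\dot A$''. Its decision agrees with $A_s$. Let $Y_s$ consist of $s$ and of all $t\supsetneq s$ such that $\nu=t(\ell(s))$ lies in $E$ and $t\in\bigcap_{\xi<\nu}T^{s,\xi}$. By normality, $W$-almost every $\nu$ satisfies $s\cat\nu\in Y_s$. For such $\nu$, the set $Y_s$ is $(s\cat\nu)$-large by $\kappa$-completeness. So $Y_s$ is $s$-large by (G3).

By Lemma~\ref{lem:mathias}, if $\gamma$ is large enough and $s=c\rest\gamma$, then $c\rest\delta\in Y_s$ for all $\delta\geq\gamma$. It follows that $c(\gamma)\in E$ and, by \eqref{eq:filter}, that $(s,T^{s,\xi})\in H$ for every $\xi<c(\gamma)$.
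\end{proof}

For $\nu\in E$, let $\nu'$ be the next point of $E$. In $N$, define
$$S=\{\nu\in E\mid\text{there is a stem $t$ with }\sup t<\nu\leq\Delta(A,A_t)<\nu'\}.$$
This set is unbounded in $\kappa$. Indeed, let $\gamma>\gamma_0$ be a successor ordinal and $t=c\rest\gamma$. By the claim, $\sup t<c(\gamma)\leq\Delta(A,A_t)$. So the largest $\nu\in E$ with $\nu\leq\Delta(A,A_t)$ belongs to $S$ and is at least $c(\gamma)$.

We finish by showing that every $\nu\in S$ above $c(\gamma_0)$ lies in the closure of $\ran(c)$. This implies that $S$ has order type less than $\kappa$, so that $\kappa$ is singular in $N$. Suppose that $\nu$ is a counterexample, and let $t$ witness $\nu\in S$. Let $\gamma$ be least with $c(\gamma)>\nu$, and put $s=c\rest\gamma$. Then $\gamma>\gamma_0$ and $\sup s<\nu$. By the claim, $\nu'\leq c(\gamma)$, and $A$ agrees with $A_s$ below $c(\gamma)$. Since $\Delta(A,A_t)<\nu'$, we conclude that $A_s\neq A_t$ and
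$$\Delta(A_s,A_t)=\Delta(A,A_t)\geq\nu.$$
But $\sup s,\sup t<\nu$, and this contradicts $\nu\in E$.
\end{proof}

\section{Further directions}\label{sec:questions}

The poset in Main Theorem~\ref{main3} is built from the given system. So the following problem remains open.

\begin{question}
Is it consistent that $\kappa$ is measurable and every $\kappa$-distributive poset of size $\kappa$ is a projection of some Gitik forcing of height $\omega_1$, depending on the poset?
\end{question}

We have not tried to optimize the hypothesis of Main Theorem~\ref{main2}. For countable cofinality, a $(\kappa,\kappa^{++})$-extender suffices to absorb $\Add(\kappa,\kappa^{++})$ \cite{BG2}.

\begin{question}
What is the consistency strength of a Gitik forcing of height $\omega_1$ that projects onto $\Add(\kappa,\kappa^{++})$?
\end{question}

\end{document}
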